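\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\len}{length}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{The Maximal Rank Conjecture for Unions of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C \subset \pp^r$, with $r \geq 3$, be a union of any number of independently general Brill--Noether curves, of arbitrary degrees and genera. We prove that $C$ has the expected Hilbert function, apart from finitely many exceptions for each $r$. This extends Larson's maximal rank theorem to disconnected curves, as predicted by Ballico. We also allow general projections of Brill--Noether curves, and general translates of arbitrary nodal curves of bounded degree.
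\end{abstract}

\section{Introduction}

How many hypersurfaces of a given degree contain a general curve in projective space? (We work over $\cc$, and assume $r \geq 3$.) The Brill--Noether theorem says what ``general'' should mean. When
\[\rho(d,g,r) = (r+1)d - rg - r(r+1) \geq 0,\]
the nondegenerate maps of degree $d$ from general curves of genus $g$ to $\pp^r$ fill out a single component of $\overline{M}_g(\pp^r,d)$; see \cite{vogt} for a survey. Members of this component are called \emph{BN-curves}.

A subscheme $X \subset \pp^r$ has \emph{maximal rank in degree $k$} if
\[H^0(\oo_{\pp^r}(k)) \to H^0(\oo_X(k))\]
is injective or surjective, and has \emph{maximal rank} if this holds for all $k$. Following work of Hirschowitz \cite{hir}, Ballico and Ellia \cite{be}, and others, Larson \cite{mrc} proved the Maximal Rank Conjecture: a general BN-curve has maximal rank.

This statement can fail for disconnected curves. Take three BN-curves in $\pp^3$ with $(d,g) = (6,4)$, and one with $(d,g) = (8,6)$. The first three lie on quadrics and the last lies on a cubic, so their union $C$ lies on a surface of degree $9$. Yet $h^0(\oo_C(9)) = 3 \cdot 51 + 67 = 220 = h^0(\oo_{\pp^3}(9))$. Ballico \cite{ballico} predicted that such examples are finite in number:

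\begin{conj} \label{conj}
Fix $r \geq 3$. For all but finitely many tuples $(n; d_1,g_1;\ldots;d_n,g_n)$ with every $\rho(d_i,g_i,r) \geq 0$, the union of independently general BN-curves $C_1,\ldots,C_n \subset \pp^r$ of degrees $d_i$ and genera $g_i$ has maximal rank.
\end{conj}

Earlier results on unions concern nonspecial curves. Hartshorne and Hirschowitz treated lines \cite{lines}, and lines together with a rational space curve \cite{lines3}. Ballico and Ellia treated rational curves for $r \geq 4$ \cite{rational}. Ballico treated nonspecial curves whose degrees are large enough compared with their genera \cite{ballico}. Here we cover the whole Brill--Noether range:

\begin{thm} \label{thm:union}
Conjecture~\ref{conj} holds for every $r \geq 3$.
\end{thm}

By \cite{mrc}, none of the exceptions has $n = 1$. Theorem~\ref{thm:union} is a special case of the following statement.

\begin{thm} \label{main}
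For all $D \geq r \geq 3$ there is an integer $k_0 = k_0(r,D)$ with the following property. Let $C \subset \pp^r$ be a union of any number of independently general curves, each of which is either:
\begin{enumerate}
\item[(a)] a general projection to $\pp^r$ of a general BN-curve in $\pp^R$, of any degree and genus, where $r \leq R \leq D$; or
\item[(b)] a general $\aut \pp^r$-translate of an arbitrary nodal curve of degree at most $D$.
\end{enumerate}
Then $C$ has maximal rank in every degree $k \geq k_0$. If $\deg C \geq \binom{r+k_0}{r}$, it has maximal rank in every degree.
\end{thm}

Even for connected curves, case (a) goes beyond \cite{mrc}, since it includes incomplete special linear series. Case (b) is an analogue for curves of the asymptotic theorem of Alexander and Hirschowitz on multiple points \cite{ah}. We do not list the exceptions, and we do not obtain a bound independent of $r$.

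The proof uses the Horace method \cite{hir}, and is independent of \cite{mrc}. We break all curves into chains of pieces of bounded degree, joined along a hyperplane $H$, and push the pieces into $H$ one batch at a time. Embedded points, first used for this purpose in \cite{lines}, let us impose exactly the right number of conditions on $H$. They also leave behind simple points. As in \cite{ah}, the accumulation of such points makes up for the lack of a base case in low degree.

\paragraph{Notation:} For a subscheme $X \subset \pp^r$, write
\[h_k(X) = h^0(\ii_X(k)) \quad\text{and}\quad \sigma_k(X) = \binom{r+k}{r} - \chi(\oo_X(k)).\]
Fix a hyperplane $H = \{\eta = 0\}$ and a point $o \notin H$. Let $\pi$ be the projection from $o$ to $H$. Let $\lambda_\tau$ be the automorphism that multiplies the coordinate $\eta$ by $\tau$, fixing $o$ and every point of $H$; it tends to $\pi$ as $\tau \to 0$. We write $\res X$ for the subscheme with ideal $(\ii_X : \eta)$. Nodal curves may be smooth or disconnected. Implied constants, and the meaning of ``$k$ large'', depend only on $r$ and $D$.

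\medskip

We make two preliminary reductions.
\begin{enumerate}
\item All our curves have $H^1(\oo_C(k)) = 0$ for $k$ large. Maximal rank in degree $k$ is then equivalent to
\begin{equation} \label{goal}
h_k(C) \leq \max(0,\sigma_k(C)).
\end{equation}
In a family of maps from nodal curves, $h_k$ of the image is upper semicontinuous. So \eqref{goal} may be checked after specialization.
\item The last assertion of Theorem~\ref{main} follows from the first. Indeed, enlarge $k_0$ so that $\chi(\oo_C(k_0)) \geq \deg C$. If $\deg C \geq \binom{r+k_0}{r}$, then no form of degree $k_0$, and hence none of lower degree, vanishes on $C$. Only finitely many tuples have smaller total degree, so Theorem~\ref{thm:union} follows too.
\end{enumerate}

\paragraph{Organization of the paper:} Section~\ref{sec:deg} introduces chains, and reduces Theorem~\ref{main} to a statement about them that can be proved by induction on $r$. Section~\ref{sec:hyp} shows that the hyperplane section of a long chain imposes independent conditions on any sufficiently large linear system. Section~\ref{sec:space} treats the base case $r = 3$. For $r \geq 4$, Section~\ref{sec:small} handles curves of small degree, and Section~\ref{sec:ind} completes the induction.

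\section{Degenerations} \label{sec:deg}

We work in two settings at once. In the \emph{free} setting, $\Omega = \pp^r$ and $G = \aut \pp^r$. In the \emph{anchored} setting, $\Omega = H$ and $G$ is the stabilizer of $H$ in $\aut \pp^r$.

\begin{defi}
A \emph{piece} is a family of unramified maps $f_x \colon W_x \to \pp^r$ from nodal curves, parametrized by $x$ in an open set $U \subset \Omega^{n^-} \times \Omega^{n^+}$. The curve $W_x$ carries $n^-$ \emph{left} and $n^+$ \emph{right} marked points, distinct and smooth, which map to the coordinates of $x$. We require noncollinear points $p,q,u \in \Omega$ such that $(p,\ldots,p;q,\ldots,q) \in U$, and such that the corresponding map $f \colon W \to \pp^r$ satisfies:
\begin{enumerate}
\item[(P1)] The set $f^{-1}(\{p,q\})$ consists of the marked points, and $f$ is an embedding on its complement.
\item[(P2)] The point $u$ is a smooth point of $f(W)$. It lies on a component, called the \emph{body}, whose image is independent of $x$. The line $\overline{pu}$ meets $f(W)$ at most in $p$ and $u$.
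\item[(P3)] The tangent lines at the marked points and at $u$ are distinct from each other and from $\overline{pq}$ and $\overline{pu}$. In the anchored setting, $H$ contains none of these tangent lines, and no component of $f(W)$.
\end{enumerate}
\end{defi}

These conditions are open in $p$, $q$, and the point $u$ of the body. They imply $n^\pm \leq \deg f$. Any nodal curve in $\pp^r$ is a free piece with $n^\pm = 0$.

\begin{defi}
A \emph{chain} is a sequence of pieces $f^1,\ldots,f^t$, the $i$th having $n_{i-1}$ left and $n_i$ right marked points. A \emph{member} of the chain is given by elements $g_1,\ldots,g_t \in G$ and \emph{links} $x_i \in \Omega^{n_i}$, for $0 \leq i \leq t$, such that $g_i^{-1}(x_{i-1},x_i) \in U_i$. It is obtained by gluing the maps
\[g_i \circ f^i_{g_i^{-1}(x_{i-1},x_i)}\]
along corresponding marked points. A \emph{$D$-chain} is a chain whose pieces have degree at most $D$.
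\end{defi}

The members of a chain form an irreducible family. Since $n_i = 0$ is allowed, they need not be connected.

\begin{lm} \label{lm:nodal}
The general member of a chain is an embedded nodal curve.
\end{lm}
\begin{proof}
Take the $g_i$ general subject to $g_i q_i = g_{i+1}p_{i+1}$. Call this point $y_i$, put $y_0 = g_1p_1$ and $y_t = g_tq_t$, and take $x_i = (y_i,\ldots,y_i)$. Everything to the right of $y_i$ may be moved by the stabilizer of $y_i$ in $G$. This group is transitive on $\Omega \smallsetminus y_i$, on $\pp^r \smallsetminus \Omega$, and on the lines through $y_i$ (those not in $H$, in the anchored setting). By Kleiman transversality \cite{kleiman}, the pieces therefore meet only at the $y_i$, where there are just the marked branches, with distinct tangent lines.

Now move the links into general position. The relative displacement of two coordinates of $x_i$ is a general tangent vector to $\Omega$. By (P3) and $r \geq 3$, it does not lie in the plane spanned by the tangent lines of two of the branches. So branches through different coordinates become disjoint.
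\end{proof}

In particular, the general member $C$ of a $D$-chain has $\chi(\oo_C(k)) = (k + O(1))\deg C$, and $H^1(\oo_C(k)) = 0$ for $k$ large. Our inductive statement is the following.

\begin{thm} \label{thm:chain}
For $k$ large in terms of $r$ and $D$, the general member of every $D$-chain in $\pp^r$, free or anchored, satisfies \eqref{goal}.
\end{thm}

We need three operations on chains.

\begin{lm} \label{lm:ops}
\begin{enumerate}
\item[(a)] \emph{(Anchoring.)} Every free chain has a subfamily which is an anchored chain, with pieces of the same degrees.
\item[(b)] \emph{(Projecting.)} Let $r \geq 4$. For every anchored $D$-chain there is a free $D$-chain in $H$, each of whose members is the composite of $\pi$ with a member of the given chain.
\item[(c)] \emph{(Fusing.)} Three consecutive pieces can be specialized so that the bodies of the first two meet at a point $w$. After gluing at $w$, they form a single piece. The node $w$ and its branches are independent of $x$. In the anchored setting, $w \in H$ and both branches are transverse to $H$.
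\end{enumerate}
\end{lm}
\begin{proof}
(a) For each piece, take $p$ and $q$ general. A general hyperplane through them meets the body transversely in a general point, which we take as $u$. It satisfies the anchored form of (P3). Translate this hyperplane to $H$, and restrict $U$.

(b) Translating a piece by an element of $G$ does not change the chain, so we may assume $o$ is general with respect to each piece. As $r \geq 4$, it lies on no secant or tangent line of $f(W) \cup \overline{pq} \cup \overline{pu}$, and on no plane spanned by two tangent lines at a common point. So, after shrinking $U$, the maps $\pi \circ f_x$ form a free piece in $H$. Every element of $\aut H$ lifts to an element of $G$ fixing $o$, and such lifts commute with $\pi$.

(c) Take $g_1 = 1$, and take $g_2$ general subject to $g_2p_2 = q_1$ and $g_2u_2 = u_1$. Put $w = u_1$ and $\ell = \overline{q_1u_1}$. The stabilizer of $q_1$ and $u_1$ is transitive on $\Omega \smallsetminus \ell$ and on $\pp^r \smallsetminus \Omega$. It is also transitive on the lines other than $\ell$ through either point (those not in $H$, in the anchored setting). By (P2) and (P3) for the second piece, the two pieces thus meet at most at $q_1$ and $w$, with distinct tangent lines.

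Take $g_3$ general subject to $g_3p_3 = g_2q_2$. Move the two inner links into general position as in Lemma~\ref{lm:nodal}, and then keep them fixed; this does not move the bodies. Use the third body as the new body, and put $(p,q,u) = (p_1,g_3q_3,g_3u_3)$. Then $q$ and $u$ are general with respect to the first two pieces, and $p$ is general with respect to the third. This gives (P1)--(P3).
\end{proof}

Next we write BN-curves in terms of bounded pieces. The construction is based on attaching secant rational normal curves, as in \cite{sernesi}.

\begin{prop} \label{prop:bn}
For each $R \geq 3$ there is a constant $D_R$ such that, whenever $\rho(d,g,R) \geq 0$, some free $D_R$-chain in $\pp^R$ with $n_0 = n_t = 0$ has as general member a BN-curve of degree $d$ and genus $g$.
\end{prop}
\begin{proof}
We can write $(d,g) = (R,0) + \alpha(1,0) + \beta(1,1) + \gamma(R,R+1)$ with $\alpha,\beta,\gamma \geq 0$. Namely, with $s = g - d + R$, take $(\alpha,\beta,\gamma) = (0,\rho,s)$ if $s \geq 0$, and $(-s,g,0)$ otherwise. For $n = 1$, $R+1$, $R+2$, the vector
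\[v_n = (2n^2 + 2n + 1)\cdot(R,n-1)\]
is a multiple of $(1,0)$, $(1,1)$, $(R,R+1)$ respectively. Division with remainder gives
\[(d,g) = (d_0,g_0) + v_{n_1} + \cdots + v_{n_{t-1}}, \qquad n_i \in \{1,R+1,R+2\},\]
with $\rho(d_0,g_0,R) \geq 0$ and $d_0$ bounded in terms of $R$. Let the body of the first piece be a general BN-curve of degree $d_0$ and genus $g_0$. Let the other bodies be rational normal curves.

Recall that the rational normal curves through $R+2$ points in linear general position form a family of dimension $R-1$. Exactly one passes through a general point, and at most one through any further point. Each is determined by its tangent line at one of the given points. So the general one avoids any fixed curve away from the given points, and has general tangent lines there.

Suppose a piece with body $B$ is to have $n$ marked points on one side. For each of them, choose general points $z_1,\ldots,z_{R+2} \in \pp^R$. For each $j \leq n$, add a fixed rational normal curve through $z_j$, through $n$ general points of $B$, and through $R+2-n$ further general points. Then add the rational normal curve through $z_1,\ldots,z_{R+2}$ and the relevant coordinate of $x$, marked at that coordinate. For general $p$ and $q$, the marked components are independently general rational normal curves through $p$ or $q$. Together with the previous paragraph, this gives (P1)--(P3) for general $u \in B$.

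A link of size $n$ accounts for $2(n^2+n)$ added curves and one new body. Each of these has degree $R$ and contributes $n$ nodes. So the general member $C$ has degree $d$ and genus $g$.

Write $T = T_{\pp^R}$. Its restriction to a rational normal curve is $\oo_{\pp^1}(R+1)^{\oplus R}$, and its restriction to the first body has no $H^1$ by the Gieseker--Petri theorem. Adding components one at a time, we get $H^1(T|_W) = 0$ for each piece $W$. Global vector fields take arbitrary values at $R+2$ general points, so $H^1$ still vanishes after twisting down by the left link. Hence $H^1(T|_C) = 0$. The nondegenerate map $C \to \pp^R$ therefore extends over every deformation of $C$, and so is a BN-curve.
\end{proof}

Theorem~\ref{thm:chain} now implies Theorem~\ref{main}. By Proposition~\ref{prop:bn}, and $R-r$ applications of Lemma~\ref{lm:ops}(a) and (b), a curve of type (a) specializes to the general member of a chain. A curve of type (b) is the general member of a chain with one piece. We concatenate these chains.

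By Lemma~\ref{lm:ops}(a), it suffices to prove Theorem~\ref{thm:chain} in the anchored setting. \emph{From now on, $C$ is the general member of an anchored chain.} We record four simple facts.

\paragraph{Batches.} Write $C = Y \cup C'$, where the \emph{batch} $Y$ consists of the first few pieces. The link between $Y$ and $C'$ lies in $H$, so $\lambda_\tau Y \cup C'$ is again a member of the chain. Let $Z$ be the scheme $C' \cap H$ with this link removed, and let $z$ be its length. Then
\begin{equation} \label{chi}
\chi(\oo_C(k)) = \chi(\oo_Y(k)) + z + \chi(\oo_{C'}(k-1)).
\end{equation}

\paragraph{Trimming.} If $\sigma_k(C) \leq 0$, we may delete pieces from the right end for as long as this stays true. This does not decrease $h_k$, and it preserves $\max(0,\sigma_k)$. Afterwards $\sigma_k \geq -O(k)$, so
\begin{equation} \label{degree}
\deg C \leq \frac{k^{r-1}}{r!} + O(k^{r-2}).
\end{equation}
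The same applies to the disjoint union of $C$ with a finite scheme.

\paragraph{General points of $H$.} If $X \supset C$, and $\Sigma$ is a set of $j$ general points of $H$, then
\begin{equation} \label{points}
h_k(X \cup \Sigma) \leq \max\big(h_k(X) - j,\ h_{k-1}(C)\big).
\end{equation}
Indeed, each point imposes a new condition unless all remaining forms are divisible by $\eta$.

\paragraph{Deleting pieces.} If $C^-$ is obtained from $C$ by deleting the last $j$ pieces, then
\begin{equation} \label{delete}
h_k(C) \leq \max\big(0,\ h_k(C^-) - j\big).
\end{equation}
Indeed, each body passes through a point which is general with respect to the earlier pieces.

\section{Hyperplane Sections} \label{sec:hyp}

Write $m = r-1 = \dim H$.

\begin{lm} \label{lm:jets}
Let $V \subset H^0(\oo_H(k))$ have dimension greater than $L\binom{k+m-1}{m-1}$. If $y \in H$ is general, then every scheme of length at most $L$ supported at $y$ imposes independent conditions on $V$.
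\end{lm}
\begin{proof}
We show that $V$ generates $L$-jets at a general point. By semicontinuity, we may replace $V$ by a Borel-fixed point in the closure of its orbit. In characteristic zero, such a space is spanned by monomials and is stable under $v_i\,\partial/\partial v_j$ for $i < j$, where $v_0,\ldots,v_m$ are the coordinates \cite{green}. At most $L\binom{k+m-1}{m-1}$ monomials are not divisible by $v_m^L$. So $V$ contains a monomial $\mu v_m^L$, and hence contains $\mu \cdot H^0(\oo_H(L))$.
\end{proof}

\begin{prop} \label{prop:hyp}
There is a constant $c = c(r,D)$ with the following property. Let $C$ be the general member of an anchored $D$-chain with $t$ pieces, and let $Z = (C \cap H) \smallsetminus x_0$ have length $z$. Let $k \geq 1$, and let $V \subset H^0(\oo_H(k))$ depend rationally on $x_0$, but on no other parameter of $C$. Suppose that
\[\text{\emph{(i)}} \ \dim V \geq z + ck^{r-2}, \qquad\text{or}\qquad \text{\emph{(ii)}} \ \dim V \geq z \ \text{ and } \ t \geq 2ck^{r-2}.\]
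Then $Z$ imposes independent conditions on $V$. If some pieces were obtained by fusing, the same holds with $Z$ enlarged to contain the first-order neighborhoods in $H$ of their nodes $w$.
\end{prop}
\begin{proof}
We regard $Z$ as a tuple of finite schemes, one for each piece, and specialize it three times. The rank of the restriction map from $V$ cannot increase under specialization.

\emph{First specialization.} At a point of an inner link, $Z$ is a scheme of length $2$, cut on $H$ by the plane spanned by the two tangent lines. Apply $\lambda_{\tau^{t-i}}$ to the $i$th piece and let $\tau \to 0$. This scheme tends to the one in the direction of the image under $\pi$ of the left tangent line, and the rest of $Z$ is unchanged.

As in Lemma~\ref{lm:ops}(b), we may take $o$ general for each piece, and take the $g_i$ to be lifts of elements of $\aut H$. Then $Z$ specializes to the tuple of schemes $g_i\,\xi_i(g_i^{-1}(x_{i-1},x_i))$. Here $\xi_i(x)$ is the hyperplane section of $f^i_x$, with its left marked points removed, its right marked points doubled as above if $i < t$, and any enlargement at $w$ included. The left marked branches are transverse to $H$ and have been removed. So $\xi_i(x)$ varies in a flat family for $x$ near $(p_i,\ldots,p_i;q_i,\ldots,q_i)$, provided only that the right coordinates are distinct.

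\emph{Second specialization.} Fix $y_0 \in H$, and consider only $g_i$ with
\begin{equation} \label{linked}
g_1p_1 = y_0 \quad\text{and}\quad g_{i+1}p_{i+1} = g_iq_i.
\end{equation}
Fix general arcs $\gamma_0$ tending to $(y_0,\ldots,y_0)$, and $\gamma_i$ tending to $(q_i,\ldots,q_i)$. Put $x_0 = \gamma_0(\tau_0)$ and $x_i = g_i\gamma_i(\tau_i)$, and let $\tau_0,\tau_1,\ldots,\tau_t$ tend to $0$ in this order. Then $V$ tends to a space $V_0$, and the $i$th scheme tends to $g_i\xi_i^0$, where
\[\xi_i^0 = \lim_{\tau \to 0}\xi_i(p_i,\ldots,p_i;\gamma_i(\tau)).\]
Neither $V_0$ nor the $\xi_i^0$ depend on $g_1,\ldots,g_t$.

\emph{Third specialization.} By (P2), there is a hyperplane of $H$ through $p_i$ and $u_i$ which misses $q_i$ and meets $\xi_i^0$ only at its reduced point $u_i$. Take affine coordinates $v$ with this hyperplane at infinity and $q_i$ at the origin. Scaling $v$ fixes $p_i$ and $q_i$, so is compatible with \eqref{linked}. It specializes $\xi_i^0$ to $\zeta_i \sqcup \{u_i\}$, where $\zeta_i$ has length at most $2D$, is supported at $q_i$, and is defined by homogeneous polynomials in $v$.

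If $\phi$ is a linear form in $v$ vanishing at $p_i$, the automorphism $v \mapsto v/(1+\phi(v))$ fixes $p_i$, $q_i$, and $\zeta_i$. These automorphisms move $u_i$ to a general point of $\overline{q_iu_i}$.

\medskip

Now take the $g_i$ general subject to \eqref{linked}, and put $\ell_i = g_i\overline{q_iu_i}$. It suffices to find one point on each $\ell_i$ such that these points, together with the $g_i\zeta_i$, impose independent conditions on $V_0$. Given $g_1,\ldots,g_{i-1}$, the point $g_iq_i$ is general, and $\ell_i$ is a general line through it. Choose $c$ so that $(2D+1)\binom{k+m-1}{m-1} < ck^{r-2}$ for all $k \geq 1$.

Let $S \subset \{1,\ldots,t\}$. For $i \in S$, enlarge $g_i\zeta_i$ by one in length, inside $g_i\zeta_i \cup \ell_i$ and with support $g_iq_i$. The resulting $t$ schemes have total length $z - t + \#S$. Applying Lemma~\ref{lm:jets} to them in order, they impose independent conditions on $V_0$ if
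\begin{equation} \label{smallS}
z - t + \#S \leq \dim V_0 - ck^{r-2}.
\end{equation}
This holds for $S = \emptyset$. So the $g_i\zeta_i$ impose independent conditions, and the subspace $V' \subset V_0$ vanishing on them has dimension at least $t$.

We claim that for every $S$, the lines $\ell_i$ with $i \in S$ impose at least $\#S$ conditions on $V'$. We have just shown this when \eqref{smallS} holds. Otherwise we are in case (ii), and $\#S > t - ck^{r-2} \geq \binom{k+m-1}{m-1}$. No nonzero form of degree $k$ vanishes on this many general lines, as one sees by making the lines concurrent. So they impose $\dim V' \geq \#S$ conditions.

Rado's theorem \cite{rado} states that subsets $E_1,\ldots,E_t$ of a vector space have linearly independent representatives if any $s$ of them span a subspace of dimension at least $s$. Apply it to the sets of functionals on $V'$ given by evaluation at the points of the $\ell_i$.
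\end{proof}

\section{Space Curves} \label{sec:space}

In this section we prove Theorem~\ref{thm:chain} for $r = 3$. A batch now projects to a plane curve with many singular points, and these leave behind a large finite scheme. We first describe this scheme, and show how to vary the length of its intersection with $H$.

\subsection{Multiple points}

To \emph{prescribe a $(2a+1)$-fold point} in a batch $Y$, where $a \geq 1$, we choose a general point $y \in H$ and $2a+1$ pieces of $Y$. We then take their $g_i$ general subject to their bodies meeting the line $\overline{oy}$. The links remain general. We may prescribe many such points, in many batches. We use each piece at most once, and use only pieces whose index in the chain is divisible by $3$.

\begin{lm} \label{lm:plane}
After prescribing multiple points, $C$ is still an embedded nodal curve, and $\pi|_C$ is birational onto its image. The image is nodal, except for an ordinary $(2a+1)$-fold point at each prescribed $y$. No point of $C \cap H$ has the same image as another point of $C$.
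\end{lm}
\begin{proof}
A failure would involve at most three pieces. Divide these into maximal runs of consecutive indices. Each run contains at most one constrained piece. As $y$ is general, each run on its own is a general member of its chain. That family is $G$-invariant, so $o$ is general with respect to the run. For a single run, the assertions are thus the classical properties of a general projection, and $y$ is a smooth point of the image.

Distinct runs share no parameters, except possibly a point $y$. They can be moved independently by the stabilizer of $o$ and $y$ in $G$. This group contains the $\lambda_\tau$, and is transitive on $H \smallsetminus y$ and on the directions in $H$ at $y$. Kleiman transversality finishes the proof.
\end{proof}

\begin{lm} \label{lm:residual}
Let $Y$ be a batch of degree $e$, and let $Y^0 = \lim_{\tau \to 0}\lambda_\tau Y$. Then $Y^0 \cap H = \pi(Y)$. The scheme $\Delta = \res Y^0$ is finite, and is supported at the points over which $\pi|_Y$ is not injective. Moreover:
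\begin{enumerate}
\item[(a)] The length of $\Delta$ is $\chi(\oo_Y) - \chi(\oo_{\pi(Y)}) = e^2/2 + O(e)$.
\item[(b)] The scheme $\Delta \cap H$ imposes independent conditions on forms of any degree $\geq e-2$.
\item[(c)] The scheme $\res\Delta$ is supported at the prescribed points, and has length $a^2$ at a $(2a+1)$-fold point.
\end{enumerate}
\end{lm}
\begin{proof}
Locally over $H$, the ideal of $Y^0$ is $\bigoplus K_j\eta^j$. Here $K_j \subset \oo_H$ consists of the coefficients of $\eta^j$ in those elements of $\ii_Y$ which have degree at most $j$ in $\eta$; these are Green's partial elimination ideals \cite{green}. Put $M_j = \sum_{i \leq j}\oo_H\,\eta^i \subset \pi_*\oo_Y$. Then $M_0 = \oo_{\pi(Y)}$ and $\oo_H/K_j \simeq M_j/M_{j-1}$. This gives the first assertions and (a).

The ideal of $\Delta \cap H$ is $K_1$. It contains the adjoint ideal $\mathcal{A}$ of $\pi(Y)$, which is the preimage of the conductor. If $\tilde{Y}$ is the normalization, $H^1(\mathcal{A}(j))$ injects into $H^1(\omega_{\tilde{Y}}(j+3-e))$. This vanishes for $j \geq e-2$, proving (b).

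The local length of $\res\Delta$ is that of $\pi_*\oo_Y/M_1$, which vanishes over a node. At a prescribed point, the branches have slopes $\alpha_i$ in $H$, and meet $\overline{oy}$ at heights $\eta = \beta_i$. These numbers are independently general. Filter the map $(1,\eta) \colon \oo_H^{\oplus 2} \to \pi_*\oo_Y$ by order of vanishing. Its graded piece of degree $\nu$ is
\[(P,Q) \mapsto \big(P(\alpha_i) + \beta_iQ(\alpha_i)\big)_{i=1}^{2a+1}, \qquad \deg P, \deg Q \leq \nu.\]
Specializing to $\beta_i = \alpha_i^{\nu+1}$ gives a Vandermonde matrix. So this graded piece is injective for $\nu < a$ and surjective for $\nu \geq a$. The cokernel therefore has length $(2a-1) + (2a-3) + \cdots + 1 = a^2$.
\end{proof}

Thus a prescribed $(2a+1)$-fold point lowers the length of $\Delta \cap H$ by $a^2$, without changing the length of $\Delta$.

\subsection{One step}

We will fuse some pieces once, so all our pieces have degree at most $E = 3D$. Fix $a = 100E^2$. We will prescribe only triple points and $(2a+1)$-fold points.

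At degree $k$ we consider a scheme $X = C \sqcup J$. Here $C$ is the part of the chain not yet used, and $J$ is the finite scheme left by earlier batches; initially $J = \emptyset$. Choose a batch $Y$ of degree $e \leq k$, nonempty unless $C$ is empty, and write $C = Y \cup C'$. Let $e_-$ be the degree of the preceding batch (initially $0$). Put
\[X' = C' \sqcup \Delta \sqcup \res J \quad\text{and}\quad \theta = z + \len(J \cap H) - \binom{k-e+2}{2}.\]
By Lemma~\ref{lm:plane}, these unions are disjoint, and $\pi(Y)$ misses both $Z$ and $J$. By \eqref{chi} and Lemma~\ref{lm:residual}(a),
\begin{equation} \label{sigma3}
\sigma_{k-1}(X') = \sigma_k(X) + \theta.
\end{equation}

Consider a limit $F$ of forms of degree $k$ vanishing on $\lambda_\tau Y \cup C' \cup J$. Its restriction to $H$ is the equation of $\pi(Y)$ times a form vanishing on $Z \cup (J \cap H)$. If that restriction is zero, then $F/\eta$ vanishes on $X'$. Hence
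\begin{equation} \label{horace3}
h_k(X) \leq h^0\big(\ii_{Z \cup (J \cap H) \subset H}(k-e)\big) + h_{k-1}(X').
\end{equation}

The scheme $J$ has two parts. One is the scheme $\Delta_-$ left by the preceding batch. The other is supported at the prescribed points of older batches. Each such point contributes length at most $a^2$, and disappears within $a^2$ steps. So this second part has length $O(k)$, and
\begin{equation} \label{lengthJ}
\len J = e_-^2/2 + O(k), \qquad \len(J \cap H) = e_-^2/2 + O(k).
\end{equation}

\begin{lm} \label{lm:step3}
Let $k$ be large and $k - e \geq e_-$. Suppose that either $\theta = 0$ and $\deg C' \geq k^2/21$, or $\theta \leq -k^2/20$. Then $h_k(X) \leq h_{k-1}(X') - \theta$.
\end{lm}
\begin{proof}
By \eqref{horace3}, we must show that $Z \cup (J \cap H)$ imposes independent conditions in degree $k-e$. For $\Delta_- \cap H$, this is Lemma~\ref{lm:residual}(b).

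Each remaining component of $J \cap H$ has bounded length. It depends only on its general point $y$ and the bodies meeting $\overline{oy}$. So we can impose these components one after another using Lemma~\ref{lm:jets}, since the dimension never falls below $z - \theta \geq k^2/22$.

The resulting linear system has dimension $z - \theta$, and does not depend on the parameters of $C'$. Now apply Proposition~\ref{prop:hyp}.
\end{proof}

\begin{lm} \label{lm:small3}
If $k$ is large, $\deg C \leq k^2/20$, and $e_- \leq 0.685(k+1)$, then $h_k(X) \leq \sigma_k(X)$.
\end{lm}
\begin{proof}
Prescribe no more multiple points. Take one piece as the first batch. Then take batches of degree between $k/4$ and $k/4 + E$, the last possibly smaller, until $C$ is used up. Finally take empty batches until $J$ is gone. This takes at most $k/5 + O(1)$ steps.

By \eqref{lengthJ}, the first step has $\theta \leq (0.05 + 0.235 - 0.5)k^2 + O(k)$. Every later step has
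\[\theta \leq \big(0.05 + \tfrac12(0.25)^2 - \tfrac12(0.55)^2\big)k^2 + O(k) = -0.07k^2 + O(k).\]
So Lemma~\ref{lm:step3} applies throughout. By \eqref{sigma3}, the difference $h - \sigma$ does not decrease from one step to the next. It is zero for the empty scheme.
\end{proof}

\subsection{A bound on the failure of maximal rank}

Suppose that $k$ is large, $X$ is trimmed, $\deg C > k^2/20$, and $e_- \leq 0.685(k+1)$. By \eqref{degree} and \eqref{lengthJ}, $\theta$ is negative for a batch of one piece, and becomes positive before $e$ reaches $k$. Adding a piece to the batch does not increase $z$, so it raises $\theta$ by at most $E(k+1)$. For the two batches on either side of the first change of sign,
\[(k-e)^2 = 2\deg C + e_-^2 + O(k).\]
This lies between $0.1k^2 - O(k)$ and $0.803k^2 + O(k)$. So both batches satisfy
\begin{equation} \label{range}
k/10 \leq e \leq 0.685k, \qquad k - e \geq e_-, \qquad \deg C' \geq k^2/21.
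\end{equation}

\begin{prop} \label{prop:bounded}
There is a constant $b = b(D)$ such that, for $k$ large, the general member $C$ of an anchored $D$-chain with $\deg C \geq k^2/8$ satisfies $h_k(C) \leq \max(b,\sigma_k(C))$.
\end{prop}
\begin{proof}
We perform a sequence of steps with $\theta = 0$.

\emph{The first step.} Trim $C$, and take the last batch before $\theta$ first becomes positive. Then $j = -\theta$ lies between $0$ and $E(k+1)$. Fuse $j$ disjoint triples of pieces of $C'$.

We can approach the fused curve so that, at each new node $w$, the two bodies come together along a general direction in $H$. A limit of forms vanishing on these curves has zero derivative at $w$ in that direction and along both branches. So it is singular at $w$. Consequently \eqref{horace3} holds with $C'$ replaced by the fused curve, and with $Z$ enlarged from length $2$ to length $3$ at each $w$.

This enlargement makes $\theta = 0$. The proof of Lemma~\ref{lm:step3} still applies, by the last sentence of Proposition~\ref{prop:hyp}. Fusing has lowered $\chi(\oo_{C'})$ by $j$, so $\sigma_{k-1}(X') = \sigma_k(X)$. From now on we work with the fused chain.

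\emph{Later steps.} Suppose that, in the current degree $k$, we have a batch $Y$ with $\theta = 0$ satisfying \eqref{range}, whose multiple points have not yet been prescribed. However we prescribe them,
\[h_k(X) \leq h_{k-1}(X') \quad\text{and}\quad \sigma_k(X) = \sigma_{k-1}(X').\]
Trim $X'$. If now $\deg C' \leq (k-1)^2/20$, prescribe no multiple points and stop.

Otherwise, for degree $k-1$, choose the first batch whose value $\theta'$ of $\theta$ would be nonnegative if $Y$ had no prescribed points. Then $0 \leq \theta' \leq Ek$, and this batch satisfies \eqref{range} in degree $k-1$. Write $\theta' = \alpha a^2 + \beta$ with $0 \leq \beta < a^2$. Prescribe in $Y$ exactly $\alpha$ points of multiplicity $2a+1$, and $\beta$ triple points. This uses at most
\[3Ek/a + 3a^2 = 0.03k/E + O(1)\]
pieces, whereas \eqref{range} provides at least $k/(30E) - 1$ eligible ones. By Lemma~\ref{lm:residual}, the next step now has $\theta = 0$.

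\emph{Conclusion.} These arguments work as long as the current degree is at least some constant $k_1$. Along the way $h$ does not decrease, and $\max(0,\sigma)$ is unchanged. If we stop before reaching degree $k_1$, Lemma~\ref{lm:small3} gives $h \leq \sigma$. If we reach degree $k_1$, then trivially $h \leq b$, where $b = \binom{k_1+3}{3}$.
\end{proof}

\subsection{\boldmath Proof of Theorem~\ref{thm:chain} for $r = 3$}

Let $b = b(D)$ and $b' = b(3D)$, and let $k$ be large compared with both. If $\deg C < k^2/7$, add general lines until $\deg C = \lceil k^2/7\rceil$. Then $\sigma_k$ is still positive, and surjectivity of the restriction map for the larger curve implies it for $C$. So we may assume $\deg C \geq k^2/7$.

Run the procedure of Proposition~\ref{prop:bounded}, but prescribe $b$ extra triple points in the first batch. We take them into account when choosing the second batch. In degree $k-2$ we reach a scheme $X = C'' \sqcup J$, and it suffices to show that
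\[h_{k-2}(X) \leq \max(0,\sigma), \quad\text{where } \sigma = \sigma_{k-2}(X).\]

By Lemma~\ref{lm:residual}(c), the extra triple points contribute a set $\Sigma$ of $b$ reduced points to $J$. These points are general in $H$, independently of $X^\circ = X \smallsetminus \Sigma$. We continue the procedure with $X^\circ$ in place of $X$, prescribing the multiple points of the second batch accordingly. This gives $h_{k-2}(X^\circ) \leq \max(b,\sigma + b)$. By \eqref{points},
\[h_{k-2}(X) \leq \max\big(0,\ \sigma,\ h_{k-3}(C'')\big).\]

Let $C^-$ be $C''$ with its last $b'$ pieces deleted. By \eqref{degree}, \eqref{lengthJ}, and \eqref{range},
\begin{align*}
\sigma_{k-3}(C^-) &= \sigma + \len J + \deg C'' - \binom{k}{2} + O(k) \\
&\leq \sigma + \big(0.235 + \tfrac16 - \tfrac12\big)k^2 + O(k) \leq \sigma.
\end{align*}
Now $C^-$ is the general member of an anchored $3D$-chain, of degree at least $k^2/8$. So Proposition~\ref{prop:bounded} gives $h_{k-3}(C^-) \leq \max(b',\sigma)$. By \eqref{delete}, $h_{k-3}(C'') \leq \max(0,\sigma)$, as required. \qed

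\section{Curves of Small Degree} \label{sec:small}

For the rest of the paper, let $r \geq 4$, and assume Theorem~\ref{thm:chain} holds in $\pp^{r-1}$ for all $D$. Put $N = \binom{r+k-1}{r-1} \sim k^{r-1}/(r-1)!$. For a batch $Y$ with $C = Y \cup C'$, define
\[\theta = \chi(\oo_Y(k)) + z - N.\]
By \eqref{chi},
\begin{equation} \label{sigma}
\sigma_{k-1}(C') = \sigma_k(C) + \theta.
\end{equation}
Let $c$ be the constant of Proposition~\ref{prop:hyp}.

\begin{lm} \label{lm:step}
Let $k$ be large.
\begin{enumerate}
\item[(a)] If $\theta \leq -ck^{r-2}$, then $h_k(C) \leq h_{k-1}(C') - \theta$.
\item[(b)] If $\theta \geq 0$, if $Y$ has at least $3\theta$ pieces, and if $C'$ has at least $2ck^{r-2}$ pieces, then
\[h_k(C) \leq \max\big(h_{k-1}(C') - \theta,\ h_{k-2}(C')\big).\]
\end{enumerate}
\end{lm}
\begin{proof}
Let $j = \max(0,\theta)$. Project the chain of $Y$ to a free chain in $H$, and fuse $j$ disjoint triples of its pieces. Let $\overline{Y} \subset H$ be the general member of the resulting $3D$-chain. Its $j$ new nodes form a set $\Sigma$ of general points of $H$, independent of the links, and hence of $C'$.

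By Lemma~\ref{lm:ops}(b), we may specialize $Y$ so that $\pi(Y) = \overline{Y}$. Applying general elements $\lambda_\tau$ to the individual pieces, we may assume the two bodies over each point of $\Sigma$ have different heights there.

Let $F$ be a limit of forms of degree $k$ vanishing on $\lambda_\tau Y \cup C'$. Then $F$ vanishes on $\overline{Y} \cup C'$, and $\partial F/\partial\eta$ vanishes on $\Sigma$. So $F|_H$ lies in $V = H^0(\ii_{\overline{Y} \subset H}(k))$ and vanishes on $Z$. If $F|_H = 0$, then $F/\eta$ vanishes on $C' \cup \Sigma$. Writing $V(-Z)$ for the subspace of $V$ vanishing on $Z$, we obtain
\[h_k(C) \leq \dim V(-Z) + h_{k-1}(C' \cup \Sigma).\]

By Theorem~\ref{thm:chain} in $H$, we have $\dim V = N - \chi(\oo_Y(k)) + j = z - \theta + j$. The only parameter of $C'$ on which $V$ depends is its first link. So Proposition~\ref{prop:hyp} gives $\dim V(-Z) = j - \theta$. This proves (a), and (b) follows from \eqref{points}.
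\end{proof}

\begin{lm} \label{lm:small}
Fix a constant $c'$. If $k$ is large in terms of $r$, $D$, and $c'$, and $\deg C \leq c'k^{r-2}$, then $h_k(C) \leq \sigma_k(C)$.
\end{lm}
\begin{proof}
Divide $C$ into a bounded number of batches, each of degree at most $N/(2k)$. Remove them one at a time. Every step has $\theta \leq -N/2 + O(k^{r-2})$, so Lemma~\ref{lm:step}(a) applies. By \eqref{sigma}, the difference $h - \sigma$ does not decrease, and it is zero for the empty scheme.
\end{proof}

\section{The Inductive Argument} \label{sec:ind}

Let $b_k$ be the least nonnegative integer such that
\[h_k(C) \leq \max(b_k,\sigma_k(C))\]
for the general member $C$ of every anchored $D$-chain in $\pp^r$. It exists, because $h_k(C) \leq \binom{r+k}{r}$. Theorem~\ref{thm:chain} asserts that $b_k = 0$ for $k$ large. It therefore follows from the next proposition.

\begin{prop}
For $k$ large, $b_k \leq \max(0,\ b_{k-1} - 1,\ b_{k-2} - 1)$.
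\end{prop}
\begin{proof}
We may assume $C$ is trimmed; write $\sigma = \sigma_k(C)$. By \eqref{degree}, $\deg C \leq N/2$. By Lemma~\ref{lm:small}, we may also assume $\deg C > (2cD+1)k^{r-2}$.

For the empty batch, $\theta < 0$. Adding a piece changes $\theta$ by $O(k)$. Take the first batch with $\theta \geq 1$. Then $\theta = O(k)$, and
\[N/2 \leq \chi(\oo_Y(k)) \leq N + O(k).\]
So $\deg Y$ is at most $k^{r-2}$, and at least a positive constant times $k^{r-2}$. It follows that $C'$ has at least $2ck^{r-2}$ pieces. Since $r \geq 4$, it also follows that $Y$ has at least $3\theta$ pieces. Thus Lemma~\ref{lm:step}(b) applies, and it remains to bound its two terms.

For the first, \eqref{sigma} and $\theta \geq 1$ give
\[h_{k-1}(C') - \theta \leq \max(b_{k-1},\sigma + \theta) - \theta \leq \max(b_{k-1} - 1,\sigma).\]

For the second, let $C^-$ be $C'$ with its last piece deleted. By \eqref{degree},
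\[\sigma_{k-2}(C^-) = \sigma + \theta + \deg C' - \binom{r+k-2}{r-1} + O(k) \leq \sigma.\]
Hence $h_{k-2}(C^-) \leq \max(b_{k-2},\sigma)$, and \eqref{delete} gives $h_{k-2}(C') \leq \max(0,b_{k-2} - 1,\sigma)$.
\end{proof}

This completes the induction on $r$. Theorem~\ref{thm:chain} is proved, and with it Theorems~\ref{main} and~\ref{thm:union}.

\end{document}
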